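\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\Ol}{\mathcal O}
\newcommand{\f}{\varphi}
\newcommand{\tF}{\mathsf F}
\newcommand{\tD}{\mathsf D}
\newcommand{\tS}{\mathsf S}
\DeclareMathOperator{\NE}{NE}
\DeclareMathOperator{\loc}{Locus}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Bl}{Bl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Cones of curves in coindex four]
{Cones of curves of Fano varieties of coindex four:
a short proof and a missing case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification, due to Chierici and Occhetta,
of the cones of curves of Fano varieties of dimension $n\ge5$ and
pseudoindex $n-3$. One case has to be added to their list, and we determine
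the varieties for which it occurs.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a {\sf Fano variety}, that is, a smooth complex projective
variety with $-K_X$ ample. Its {\sf pseudoindex} $i_X$ is the least value of
$-K_X\cdot C$ on rational curves $C\subset X$. The cone of curves $\NE(X)$
has finitely many extremal rays, and each of them can be contracted. We say
that a ray has type $\tF$ if its contraction is of fiber type, $\tD_j$ if it
contracts a divisor onto a $j$-dimensional variety, and $\tS$ if it is small.

Chierici and Occhetta \cite[Theorem 1.1]{CO} described $\NE(X)$ when
$\dim X\ge5$ and $i_X=\dim X-3$, with a view to Fano varieties of coindex
four. As stated there (we refer throughout to the arXiv version), their
theorem is not correct. The blow-up of $\PP^5$ along a quartic del Pezzo
surface is a Fano fivefold of index and pseudoindex two whose rays have types
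$\tD_1$ and $\tD_2$, and this pair is not in their table. We prove the
theorem with this entry added and no other change.

\begin{theorem}\label{main}
Let $X$ be a Fano variety with $n=\dim X\ge5$, $i_X=n-3$ and $\rho_X\ge2$.
Then $\NE(X)$ has exactly $\rho_X$ extremal rays, and their types form one of
the words in the table below. Every word in the table occurs.
\end{theorem}

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c||l|}\hline
$n$&$\rho_X$&types of the rays\\ \hline\hline
5&2&$\tF\tF$,\ \ $\tF\tD_0$,\ \ $\tF\tD_1$,\ \ $\tF\tD_2$,\ \ $\tF\tS$,\ \
    $\tD_2\tD_2$,\ \ $\tD_2\tS$,\ \ $\tD_1\tD_2$ (new)\\
 &3&$\tF\tF\tF$,\ \ $\tF\tF\tS$,\ \ $\tF\tF\tD_1$,\ \ $\tF\tF\tD_2$,\ \
    $\tF\tD_2\tD_2$\\
 &4&$\tF\tF\tF\tF$,\ \ $\tF\tF\tF\tD_2$\\
 &5&$\tF\tF\tF\tF\tF$\\ \hline
6&2&$\tF\tF$,\ \ $\tF\tD_1$,\ \ $\tF\tD_2$,\ \ $\tF\tS$\\
 &3&$\tF\tF\tF$\\ \hline
7&2&$\tF\tF$,\ \ $\tF\tD_2$\\ \hline
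8&2&$\tF\tF$\\ \hline
\end{tabular}
\end{center}

\medskip
The original statement fails for just one family of varieties.

\begin{theorem}\label{extra}
In Theorem \ref{main}, the word $\tD_1\tD_2$ occurs if and only if $X$ is the
blow-up of $\PP^5$ along a smooth complete intersection of a hyperplane and
two quadrics.
\end{theorem}

This family is lost in the final step of \cite[Section 5]{CO}, where the
contraction of the strict transform of the hyperplane is taken to be a smooth
blow-down. It is also absent from \cite[Theorem 1.2]{CO} and from the table in
\cite{CO2}. Its four-dimensional analogue is an example of Tsukioka \cite{Ts}.

The proof in \cite{CO} starts from the cases of the generalized Mukai
conjecture settled in \cite{ACO}, and uses the case analysis of that paper as
well as its bound on $\rho_X$. It then treats fivefolds one Picard number at a
time. When there is no covering quasi-unsplit family, it finds the cone by
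identifying the variety, through structure theorems for contractions, a
characterization of $\PP^5$ and a classification of Fano bundles. The bound on
$\rho_X$ has since received a shorter proof in dimension five \cite{NO} and has
been announced in general \cite{OAI}, but it does not determine the rays.

Our proof of Theorem \ref{main} uses none of these results. It needs only the
standard facts of Section \ref{back} and the Hodge index theorem, and the bound
on $\rho_X$ comes out as a consequence. The idea is to count birational rays.
If there is at most one, the rays are linearly independent, and the single
inequality \eqref{count} gives the corresponding words in all dimensions. If
there are more, their fibers are so large that only four words are possible.

Several ingredients are borrowed. Section \ref{back} is standard; compare
\cite{ACO,BCDD,Ko,Oc}. Lemma \ref{face} sharpens an argument of
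\cite[Section 2]{CO}. The count \eqref{count} goes back to \cite{Wi,BCDD}, and
the independence of rays of fiber type is known
\cite[Proposition 7.1]{EF}. The end of Case 1 in Proposition \ref{two} and the
beginning of Step 5 in Section \ref{without} adapt arguments of \cite{CO}.
Steps 1--3 of Section \ref{without} condense ideas from
\cite[Section 9]{ACO}, \cite[Section 3]{CO3} and \cite{NO}.

After the background material, Section \ref{examples} realizes all the words.
Sections \ref{with} and \ref{without} complete the proof of Theorem \ref{main}.
Section \ref{last}, which is not needed for it, proves Theorem \ref{extra}.

\section{Background material}\label{back}

From now on $X$ is as in Theorem \ref{main}, and {\sf degree} means
anticanonical degree. For $Y\subset X$ closed, $\NE(Y)$ and $N_1(Y)$ denote the
convex cone and the subspace \emph{of $N_1(X)$} generated by the curves in $Y$.
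Brackets $\langle\ \rangle$ denote the convex cone generated. We often use that,
in a smooth variety, each component of the intersection of two subvarieties has
codimension at most the sum of their codimensions.

\subsection{Extremal contractions}

We use the Cone and Contraction Theorems \cite[Theorem 3.7]{KM}. A {\sf ray} is
an extremal ray $R$ of $\NE(X)$. We write $\f_R$ for its contraction and $E_R$
for the union of the contracted curves. If $R$ is divisorial, $E_R$ is a prime
divisor and $E_R\cdot R<0$. By a {\sf fiber of $R$} we mean an irreducible
component $F$ of a nontrivial fiber of $\f_R$. The Ionescu--Wi\'sniewski
inequality \cite[Theorem 1.1]{Wi} states that
\begin{equation}\label{IW}
\dim F\ge \ell(R)-1+\codim E_R,
\end{equation}
where $\ell(R)\ge n-3$ is the least degree of a rational curve in $R$. So a
birational ray either has type $\tD_j$ with $j\le2$, and fibers of dimension at
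least $n-1-j$, or has type $\tS$, and fibers of dimension $n-2$. We record four
elementary remarks.

\begin{itemize}
\item[(R1)] A nonzero effective divisor is positive on some ray. If it is
negative on $R$ then it contains $E_R$, so $R$ is birational.
\item[(R2)] If $R$ is birational and a prime divisor $D$ meets $E_R$, for
instance if $D\cdot R\ne0$, then $R\subset\NE(D)$. Indeed the fibers of $R$ have
dimension at least two.
\item[(R3)] If closed sets $Y\subset Y'$ have the same image under $\f_R$, then
$\NE(Y')\subset\NE(Y)+\RR R$. Indeed $\RR R$ is the kernel of $\f_{R*}$.
\item[(R4)] If $u\in\NE(X)\setminus R$, then
$\NE(X)\cap(R+\RR u)=\langle R,u\rangle$, by extremality.
\end{itemize}

\subsection{Families of rational curves}

A {\sf family} is an irreducible component $V$ of $\mathrm{RatCurves}^n(X)$
\cite[II.2]{Ko}. There are finitely many families of each degree. We write $[V]$
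for the class of the members of $V$. The cycles in the closure of $V$ in the
Chow variety are called {\sf $V$-cycles}; they are connected and have rational
components. Their union $\loc(V)$ is closed and irreducible, and $V$ is
{\sf covering} if $\loc(V)=X$. In that case $[V]$ lies in no birational ray, and
effective divisors are nonnegative on $[V]$. For $Y\subset X$ closed we put
\[
V(Y)=\text{the union of the $V$-cycles which meet }Y,
\]
a closed subset of $X$.

The family $V$ is {\sf unsplit at} $x\in\loc(V)$ if all the $V$-cycles through
$x$ are integral. It is {\sf locally unsplit} if this holds at some point,
equivalently at the general point, of $\loc(V)$, and {\sf unsplit} if it holds
at every point. It is {\sf quasi-unsplit} if all components of $V$-cycles have
class in $\RR[V]$. A family of degree less than $2i_X$ is unsplit.

\begin{lemma}\label{num}
We have $\NE(V(Y))\subset\NE(Y)+U$, where $U\subset N_1(X)$ is the span of the
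components of the $V$-cycles which meet $Y$. In particular
$N_1(V(x))=\RR[V]$ if $V$ is quasi-unsplit or unsplit at $x\in\loc(V)$.
\end{lemma}

\begin{proof}
Let $C\subset V(Y)$ be an irreducible curve which is not one of these
components. There is a complete irreducible curve $T$ parametrizing $V$-cycles
which meet $Y$, whose total space contains a multisection $C'$ mapping onto $C$.
It also contains a multisection $C''$ mapping into $Y$. The fibers over $T$ are
connected unions of rational curves, so $C'$ is algebraically equivalent, over
$\mathbb Q$, to $\lambda C''$ plus a combination of components of fibers
\cite[II.4.19]{Ko}. Comparing degrees over $T$ gives $\lambda>0$. Now push
forward to $X$.
\end{proof}

\begin{lemma}\label{dim}
Let $V$ be locally unsplit and let $c=\codim\loc(V)$.
\begin{itemize}
\item[(a)] Every component of $V(x)$ has dimension at least $\deg V-1+c$.
\item[(b)] Let $V$ be quasi-unsplit, and let $Y$ be irreducible with
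$[V]\notin\NE(Y)$. Then every component of $V(Y)$ has dimension at least
$\dim Y+\deg V-1$. If $Y\subset\loc(V)$, then
$\dim V(Y)\ge\dim Y+\deg V-1+c$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\dim V\ge n+\deg V-3$ \cite[II.1.2]{Ko}, the members of $V$ with two
marked points form an irreducible variety of dimension at least $n+\deg V-1$.
Consider its evaluation map to $X\times X$. If $V$ is unsplit at $x_0$, then by
bend and break \cite[II.5]{Ko} only finitely many members join $x_0$ to a given
second point. So the map is generically finite. The closure $\Gamma$ of its
image is the set of pairs lying on a common $V$-cycle, because every point of a
limit cycle is a limit of points of the approximating curves. Thus $\Gamma$ is
irreducible of dimension at least $n+\deg V-1$. The fibers of
$\Gamma\to\loc(V)$ are the sets $V(x)$, which gives (a).

The bounds in (b) hold for $\Gamma\cap(Y\times X)$ in place of $V(Y)$. The second
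projection maps this set onto $V(Y)$, and its fiber over $z$ is $Y\cap V(z)$.
This fiber is finite, because $N_1(V(z))=\RR[V]$.
\end{proof}

\subsection{Chains of rational curves}

Given covering families $V^1,\dots,V^k$, call two points equivalent if they are
joined by a connected chain of $V^i$-cycles. By a theorem of Campana and
Koll\'ar--Miyaoka--Mori \cite[IV.4.16]{Ko}, there are a dense open set
$X^0\subset X$ and a proper morphism $\pi:X^0\to Z^0$ whose fibers are
equivalence classes. Let $G$ be a general fiber.

\begin{lemma}\label{quot}
The space $N_1(G)$ is spanned by the components of the $V^i$-cycles contained in
$G$. If $G\ne X$, there is a divisor $M$, whose base locus has codimension at
least two, such that $M\cdot[V^i]=0$ for all $i$, and $M\cdot C>0$ for every
irreducible curve $C\not\subset G$ which meets $G$.
\end{lemma}

\begin{proof}
The first assertion follows by iterating Lemma \ref{num}, starting from a point.
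For the second, shrink $Z^0$ and embed it in a projective space. Then $\pi$ is
given by a linear system with no fixed component and no base point on $X^0$. Let
$M$ be a member. The general member misses $G$, which contains a $V^i$-cycle for
each $i$. Since $\pi$ is not constant on $C\cap X^0$, some member contains $G$
but not $C$.
\end{proof}

\section{Examples}\label{examples}

Apart from the quartic surface in {\bf e}, these examples are taken from
\cite[Section 3]{CO}, with small changes. In each of them the Picard group has a
basis of nef divisors $L_i$ whose dual basis consists of classes of rational
curves $C_i$, and $-K=\sum a_iL_i$ with all $a_i>0$. Every curve $C$ is then
numerically equivalent to $\sum(L_i\cdot C)C_i$. So the variety is Fano, the
$C_i$ span its rays, and the pseudoindex is $\min a_i$.

\smallskip
{\bf a.} For $k\ge2$ and $k(n-4)\le n$, the product
$(\PP^{n-4})^{k-1}\times\PP^{n-(k-1)(n-4)}$ has $k$ rays, all of type $\tF$. The
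products $\PP^1\times\Bl_p\PP^4$, $\PP^2\times\Bl_p\PP^3$ and
$\PP^1\times\PP^1\times\Bl_p\PP^3$ give $\tF\tF\tD_1$, $\tF\tF\tD_2$ and
$\tF\tF\tF\tD_2$.

\smallskip
{\bf b.} Let $X=\PP_{\PP^a}(\Ol^{\oplus(b+1)}\oplus\Ol(e)^{\oplus c})$, with
tautological class $\xi$, and let $h$ be the pull-back of a hyperplane. Then
$-K_X=(b+c+1)\xi+(a+1-ce)h$. One contraction is the bundle projection. The other
has exceptional locus $\PP^a\times\PP^b$, of codimension $c$, and maps it onto
$\PP^b$. We take the following values of $(a,b,c,e)$.
\begin{center}
\begin{tabular}{|c||c|c|c|c|}\hline
$n$&$\tF\tD_0$&$\tF\tD_1$&$\tF\tD_2$&$\tF\tS$\\ \hline\hline
5&$(4,0,1,1)$&$(3,1,1,2)$&$(2,2,1,1)$&$(3,0,2,1)$\\
6&&$(4,1,1,1)$&$(3,2,1,1)$&$(4,0,2,1)$\\
7&&&$(4,2,1,1)$&\\ \hline
\end{tabular}
\end{center}

\smallskip
{\bf c.} Let $X$ be the fiber product over $\PP^3$ of two copies of
$\PP_{\PP^3}(\Ol\oplus\Ol(1))$. Then $-K_X=2(\xi_1+\xi_2+h)$. There are two
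$\PP^1$-bundle structures, and the curves killed by $\xi_1$ and $\xi_2$ fill a
section $\PP^3$. The word is $\tF\tF\tS$.

\smallskip
{\bf d.} Let $X=\PP_{\PP^2\times\PP^2}(\Ol\oplus\Ol(1,1))$. Then
$-K_X=2(\xi+h_1+h_2)$. The curves killed by $\xi$ fill a section
$\PP^2\times\PP^2$, which can be contracted along either projection. The word is
$\tF\tD_2\tD_2$.

\smallskip
{\bf e.} Let $\Lambda\subset\PP^5$ be a hyperplane. Let $\Sigma\subset\Lambda$ be
a smooth surface which is a quadric, a cubic scroll, or a complete intersection
of two quadrics of $\Lambda$. Let $X=\Bl_\Sigma\PP^5$, with exceptional divisor
$E$ and hyperplane class $H$. As $\Sigma$ is cut out by quadrics, $L=2H-E$ is
globally generated, and
\[
-K_X=6H-2E=2H+2L.
\]
The basis dual to $H,L$ is given by the strict transform of a general secant line
and by a line in a fiber of $E\to\Sigma$. So $X$ is Fano with $i_X=2$, and the
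second curve spans a ray of type $\tD_2$. From $H^4E=H^3E^2=0$ and
$H^2E^3=\deg\Sigma$ we get
\begin{equation}\label{square}
(tH-E)^2\cdot H^2\cdot(H-E)=t^2-\deg\Sigma ,
\end{equation}
a formula valid for the blow-up of any smooth surface in $\PP^5$.

The other ray $R$ is contracted by $|L|$, and $(H-E)\cdot R<0$. So $E_R$ lies in
the strict transform of every hyperplane containing $\Sigma$. For the quadric
there are several such hyperplanes, so $R$ is small and the word is $\tD_2\tS$.
In the other two cases, $|L|$ maps the strict transform of $\Lambda$ by the
quadrics of $\Lambda$ through $\Sigma$. For the scroll these form a net, the
image is $\PP^2$ by \eqref{square} with $t=2$, and the word is $\tD_2\tD_2$. For
the quartic they form a pencil, the image is $\PP^1$, and the word is
$\tD_1\tD_2$.

\section{Fano varieties with a covering quasi-unsplit family}\label{with}

Call a family {\sf good} if it is covering, quasi-unsplit and locally unsplit.

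Every ray $R$ of fiber type contains the class of a good family. Indeed the
general fiber of $\f_R$ is Fano, hence uniruled, so there are covering families
with class in $R$. Take one of least degree. It is quasi-unsplit because $R$ is
extremal. It is unsplit at a general point, because every rational curve of
smaller degree through such a point belongs to a covering family.

Let $V$ be good, with class $v$, and let $F$ be a fiber of a birational ray $R$.
Then $F\subset V(F)$. By Lemmas \ref{num} and \ref{dim} and (R4), every component
$T$ of $V(F)$ satisfies
\begin{equation}\label{sweep}
\dim T\ge\dim F+n-4,\qquad \NE(T)\subset\langle R,v\rangle .
\end{equation}
By extremality, $R$ is the only birational ray in $\langle R,v\rangle$. Moreover,
if $D$ is a prime divisor with $D\cdot v>0$, then $X=V(D)$. So
\begin{equation}\label{positive}
D\cdot v>0\quad\Longrightarrow\quad\NE(X)\subset\NE(D)+\RR v .
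\end{equation}

\subsection{At most one birational ray}

\begin{lemma}\label{face}
Let $R_1,\dots,R_k$, with $k\ge2$, be distinct rays of fiber type spanning a
subspace $U\ne N_1(X)$. Then there is a nef divisor $M\not\equiv0$ which vanishes
on $U$ and is positive on every ray of fiber type not contained in $U$.
\end{lemma}

\begin{proof}
Choose good families $V^i$ with $[V^i]\in R_i$ and apply Lemma \ref{quot}. We have
$N_1(G)=U$, so $G\ne X$ and we obtain a divisor $M\not\equiv0$ vanishing on $U$. A
ray of fiber type outside $U$ contains a curve which meets $G$ and is not
contained in it, so $M$ is positive on that ray.

Suppose that $M\cdot R<0$ for some ray $R$. Then $E_R$ lies in the base locus of
$M$, so $R$ is small and has a fiber $F$ of dimension $n-2$. By \eqref{sweep}, a
component $T$ of $V^1(F)$ has $\dim T\ge n-1$ and $[V^2]\notin\NE(T)$. Hence
$V^2(T)=X$ by Lemma \ref{dim}, and $\NE(X)\subset R+U$ by Lemma \ref{num}. So $M$
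is positive on no ray, contradicting (R1).
\end{proof}

\begin{proposition}\label{one}
If $X$ has at most one birational ray, then its rays are linearly independent and
their types form a word in the table.
\end{proposition}

\begin{proof}
Suppose that there is a linear relation among generators $r_i$ of the rays. Take
one with minimal support and write it as
$\sum_{i\in I}a_ir_i=\sum_{j\in J}a_jr_j$, with $I\cap J=\emptyset$ and positive
coefficients. By extremality each side has at least two terms. So we may assume
that all the rays on the left, and at least one on the right, are of fiber type.
By minimality the latter is not in the span of the former. Lemma \ref{face} gives
a divisor which is zero on the left side and positive on the right side, a
contradiction.

Let $R_1,\dots,R_k$ be the rays of fiber type, with good families $V^i$. Let $Y_0$
be a fiber of the birational ray if there is one, and a point otherwise. Let $Y_i$
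be a component of $V^i(Y_{i-1})$. By Lemma \ref{num} and the independence of the
rays, $[V^i]\notin N_1(Y_{i-1})$. So $\dim Y_i\ge\dim Y_{i-1}+n-4$ by Lemma
\ref{dim}, and
\begin{equation}\label{count}
k(n-4)\le n-\dim Y_0\le
\begin{cases}
n&\text{if there is no birational ray,}\\
j+1&\text{if there is one of type $\tD_j$ ($j\le2$),}\\
2&\text{if there is one of type $\tS$.}
\end{cases}
\end{equation}
The solutions with $\rho_X\ge2$ are exactly the words of the table with at most
one letter different from $\tF$.
\end{proof}

\subsection{At least two birational rays}

\begin{lemma}\label{neg}
If a prime divisor $D$ is nonpositive on $\NE(D)$, then $\NE(D)$ contains every
birational ray.
\end{lemma}

\begin{proof}
Choose a ray $P$ with $D\cdot P>0$, generated by $p$. By (R2) it is of fiber type.
By \eqref{positive}, the class of an irreducible curve $C\not\subset D$ can be
written as $z+tp$ with $z\in\NE(D)$. From $D\cdot C\ge0\ge D\cdot z$ we get
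$t\ge0$. Thus $\NE(X)=\NE(D)+P$, and every ray other than $P$ lies in $\NE(D)$.
\end{proof}

\begin{lemma}\label{meet}
Let $V$ be a good family with class $v$, let $R$ be a divisorial ray, and let
$R'\ne R$ be a birational ray. Suppose that $E_R\cdot v>0$ or that
$E_R\cap E_{R'}\ne\emptyset$. Then $n=5$, both rays have type $\tD_2$, and
\[
\NE(E_R)\subset\langle R',v\rangle+\RR R .
\]
\end{lemma}

\begin{proof}
In either case $E_R$ meets a component $T$ of $V(F')$, for some fiber $F'$ of
$R'$. Let $Y$ be a component of $E_R\cap T$. By \eqref{sweep} we have
$\NE(Y)\subset\langle R',v\rangle$, so $\f_R$ is finite on $Y$, and
\[
2\ge\dim\f_R(E_R)\ge\dim Y\ge\dim F'+n-5\ge2 .
\]
Hence $n=5$, $\dim F'=2$, and $\f_R(Y)=\f_R(E_R)$ is a surface. This gives the two
types, and the inclusion follows from (R3).
\end{proof}

\begin{proposition}\label{two}
If $X$ has a good family and at least two birational rays, then $n=5$ and the word
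is $\tD_2\tD_2$ or $\tF\tD_2\tD_2$.
\end{proposition}

A plane contains at most two rays, so in both cases the rays are linearly
independent.

\begin{proof}
{\bf Case 1.} \emph{There are a divisorial ray $R$ and a good family, of class
$v$, with $E_R\cdot v>0$.}

By Lemma \ref{meet}, $n=5$ and all birational rays have type $\tD_2$. Together with
\eqref{positive}, the lemma also gives
\[
\NE(X)\subset R'+\RR R+\RR v\qquad\text{for every birational ray }R'\ne R .
\]
If $\rho_X=2$ we are done. Otherwise $\rho_X=3$, and the inclusion shows that $R$
and $v$ lie in a two-dimensional face containing no other birational ray. This face
is therefore $\langle R,P\rangle$ with $P$ of fiber type, and $E_R\cdot P>0$. Let
$\langle P,Q\rangle$ be the other two-dimensional face containing $P$. It remains
to show that $R,P,Q$ are the only rays.

Suppose that $N$ is a fourth ray. It lies in no proper face with $P$, so it is
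birational by Lemma \ref{face}. Also $E_N\cdot P=0$, since otherwise the previous
paragraph would put $N$ and $P$ in a two-dimensional face. Thus $E_N\ne E_R$, and so
$E_N\cdot R\ge0$. A cross section of $\langle R,P,Q,N\rangle$ is a quadrilateral,
whose diagonals give a relation $r+q=p+\nu$ among suitable generators of $R,Q,P,N$.
Intersecting with $E_N$ we find $E_N\cdot Q<0$. So $Q$ is birational, and any fiber
of $Q$ lies in $E_N$ and maps onto the surface $\f_N(E_N)$. By (R3) and (R4),
$\NE(E_N)\subset\langle Q,N\rangle$. Now Lemma \ref{neg} gives
$R\subset\langle Q,N\rangle$, which is absurd.

\smallskip
{\bf Case 2.} \emph{For every divisorial ray $R$, the divisor $E_R$ vanishes on all
good families, hence on all rays of fiber type.}

Fix a good family $V$ with class $v$. To each birational ray $R$ we will attach an
effective divisor $D_R$ such that
\begin{equation}\label{dual}
D_R\cdot R>0,\qquad D_R\cdot v=0,\qquad
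D_R\cdot N=0\ \text{ for every birational ray }N\ne R .
\end{equation}
Such a divisor is nef by (R1).

\emph{Let $R$ be small.} Take for $D_R$ a component of $V(F)$, where $F$ is a fiber
of $R$. By \eqref{sweep}, $\dim D_R\ge n-1$ and $\NE(D_R)\subset\langle R,v\rangle$.
There is a second birational ray, and no such ray lies in $\langle R,v\rangle$. So
$D_R\ne X$, and $D_R$ is a prime divisor. For the same reason the three conditions
\eqref{dual} hold: the first by Lemma \ref{neg} once the second is known, the second
by \eqref{positive} and (R4), and the third by (R2).

\emph{Let $R$ be divisorial.} Call a birational ray $R'\ne R$ a {\sf partner} of $R$
if $E_{R'}$ meets $E_R$. A ray on which $E_R$ is positive is a partner, so partners
exist. Let $R'$ be any partner and $u$ the class of any good family. We have
$R'\subset\NE(E_R)$ by (R2). Also $u\in\NE(E_R)$, since through a point of $E_R$
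there is an irreducible curve with class in $\RR u$, and $E_R\cdot u=0$. By Lemma
\ref{meet}, $n=5$, the rays $R$ and $R'$ have type $\tD_2$, and
\[
\f_{R*}\NE(E_R)=\langle\f_{R*}R',\ \f_{R*}u\rangle .
\]
The left side contains no line and depends neither on $R'$ nor on $u$. Varying one
of them at a time, we see that the half-lines $\f_{R*}R'$ and
$\langle\f_{R*}u\rangle$ do not depend on the choices. Distinct rays have distinct
images under $\f_{R*}$, because a plane contains at most two rays. So $R$ has
exactly one partner $R'$, and $X$ has at most one ray of fiber type. In turn, $R$ is
the only partner of $R'$. Choose $a,b>0$ so that $D_R=aE_R+bE_{R'}$ vanishes on
$R'$. Then $D_R$ vanishes on $v$ and on all rays except $R$, so \eqref{dual} holds by
(R1). By Lemma \ref{meet}, the curves in the support of $D_R$ have classes in the
span of $R$, $R'$ and $v$.

Now let $R$ and $N$ be distinct birational rays which are not partners. By
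\eqref{dual}, $D_N$ vanishes on every curve in the support of $D_R$. So
$D_R\cdot D_N\cdot A^{n-2}=0$ for $A$ ample. As both divisors are nef, the Hodge
index theorem makes them numerically proportional, contradicting \eqref{dual}. Hence
there are exactly two birational rays, and they are partners. We have seen that then
$n=5$, both have type $\tD_2$, and there is at most one further ray.
\end{proof}

\section{Fano varieties without a covering quasi-unsplit family}\label{without}

The next statement completes the proof of Theorem \ref{main}.

\begin{proposition}\label{none}
If $X$ has no good family, then $n=5$, $\rho_X=2$, and the word is $\tD_2\tD_2$,
$\tD_2\tS$ or $\tD_1\tD_2$.
\end{proposition}

\begin{proof}
All rays are birational, and no unsplit family is covering. Let $V$ be a covering
family of least degree, with class $v$. It is unsplit at a general point, and
$\deg V\ge2i_X$.

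\smallskip
{\bf Step 1.} \emph{$n=5$ and $\deg V=4$.}

By (R1) and (R2), $\NE(D)$ contains a birational ray for every prime divisor $D$. For
general $x$ we have $N_1(V(x))=\RR v$, so $V(x)$ contains no divisor. Lemma \ref{dim}
gives $2n-7\le\deg V-1\le n-2$, as required.

Thus a nonintegral $V$-cycle is a sum of two rational curves of degree two, and for
every $y\in X$ all components of $V(y)$ have dimension at least three. The families
of degree at most three are unsplit, hence not covering. Let $B\subsetneq X$ be the
union of the loci of those among them whose class is not in $\RR v$. It is closed. If
$y\notin B$, all components of the $V$-cycles through $y$ have class in $\RR v$, and
so $N_1(V(y))=\RR v$.

\smallskip
{\bf Step 2.} \emph{Some $V$-cycle meets $B$ and is not contained in $B$.}

Suppose not, and apply Lemma \ref{quot} to $V$. The general equivalence class $G$ is
disjoint from $B$, so $N_1(G)=\RR v$ and $G\ne X$. Fano varieties are rationally chain
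connected \cite[V.2.13]{Ko}, so some rational curve $C\not\subset G$ meets $G$. Choose
$C$ of least degree, a point $y\in C\cap G$, and a family $W$ containing $C$. By Lemma
\ref{quot}, $[W]\notin\RR v$.

A $W$-cycle through $y$ is connected and not contained in $G$. So it has a component
which meets $G$ and is not contained in $G$, and by minimality the cycle is integral.
Hence $N_1(W(y))=\RR[W]$, and $W(y)\cap V(y)$ is finite. Lemma \ref{dim} gives
$(\deg W-1)+3\le5$. Thus $C\subset B$, contradicting $G\cap B=\emptyset$.

\smallskip
{\bf Step 3.} \emph{$\rho_X=2$.}

By Step 2 there are a point $y\notin B$ and a family $W$, with $\deg W\le3$ and
$[W]\notin\RR v$, such that a $V$-cycle through $y$ meets $D=\loc(W)\subset B$. Let $Y$
be a component of $V(y)$ meeting $D$. By Lemma \ref{dim}, $\dim W(Y)\ge4$. So $D=W(Y)$
is a prime divisor, and $N_1(D)$ lies in the plane $\Pi=\RR v+\RR[W]$. Some component
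of our cycle meets $D$ without lying in it, so $D\cdot v>0$. Hence every $V$-cycle
meets $D$, and $X=V(D)$.

Let $C+C'$ be any nonintegral $V$-cycle, say with $z\in C\cap D$, and let $W'$ be a
family containing $C$. It is unsplit and not covering, so the components of $W'(z)$
have dimension at least two. Therefore $W'(z)\cap D$ contains a curve, and
$[C]\in\Pi$. Then also $[C']=v-[C]\in\Pi$. Lemma \ref{num} now gives $N_1(X)=\Pi$.

\smallskip
{\bf Step 4.} \emph{If one of the two rays $R_1,R_2$ is divisorial, the word is as
stated.}

Let $R_1$ have type $\tD_j$. By (R1), $E_{R_1}\cdot R_2>0$, so every fiber $F$ of $R_2$
meets $E_{R_1}$. Since $\f_{R_1}$ is finite on the intersection,
\begin{equation}\label{jplus}
2\le\dim F\le j+1 .
\end{equation}
So $j\ne0$, and if $j=1$ then $R_2$ has type $\tD_2$. The same holds with the rays
exchanged, which leaves only the three stated words.

\smallskip
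{\bf Step 5.} \emph{The two rays are not both small.}

Suppose they are, and let $F_i$ be a fiber of $R_i$; it is a threefold. For every
$y\in F_i$ the set $V(y)\cap F_i$ contains a curve, so $V$ is not unsplit at $y$. Hence
$F_i\subset\loc(W^i)$ for one of the finitely many families $W^i$ which contain a
component of a nonintegral $V$-cycle. Its class $w_i$ lies in $R_i$. Otherwise Lemma
\ref{dim}(b) would give $\dim W^i(F_i)\ge5$, whereas $W^i$ is not covering.

Write $v=a_1w_1+a_2w_2$. Each $v-w_i$ is effective, so $a_i\ge1$. Taking degrees gives
$a_1+a_2=2$, so $v=w_1+w_2$. A $V$-cycle with one component in $W^1$ therefore has its
other component in $R_2$. So a fiber of $R_1$ meets a fiber of $R_2$. These two
threefolds then share a curve, which is absurd.
\end{proof}

\section{The additional case}\label{last}

Example {\bf e} proves one implication of Theorem \ref{extra}. For the other we
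recognize $\PP^5$ as in \cite[Section 5, Step 6]{CO}, using two further results.
\begin{itemize}
\item If all nontrivial fibers of the contraction of a divisorial ray $R$ have
dimension $\ell(R)$, the contraction is the blow-up of a smooth variety along a smooth
subvariety of codimension $\ell(R)+1$ \cite[Theorems 5.1 and 5.2]{AO}.
\item A Fano variety of dimension $m$ on which all rational curves through a general
point have degree at least $m+1$ is $\PP^m$ \cite[Corollary 0.4]{CMS}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{extra}]
Let $R_1$ and $R_2$ have types $\tD_1$ and $\tD_2$, and put $D=E_{R_1}$, $E=E_{R_2}$. By
\eqref{jplus} and \eqref{IW}, all fibers of $R_2$ have dimension $2=\ell(R_2)$. So $X$
is the blow-up of a smooth fivefold $Z$ along a smooth surface $\Sigma$. Being uniruled
of Picard number one, $Z$ is Fano.

By Proposition \ref{two} there is no good family, so every covering family on $X$ has
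degree at least four. A covering family $V$ of degree at most five is therefore unsplit
at a general point $x$. The components of $V(x)$ and the fibers of $R_1$ have dimension
at least three and share no curve, so they are disjoint. Hence $D\cdot[V]=0$. The
effective divisors $D$ and $E$ have opposite signs on $R_2$, so they are not
proportional, and $E\cdot[V]\ne0$.

The general member of a covering family on $Z$ misses $\Sigma$ \cite[II.3.7]{Ko}. Its
lift to $X$ has the same degree and is disjoint from $E$, so this degree is at least
six. Thus $Z=\PP^5$ and $-K_X=6H-2E$.

The strict transform of a line joining a general point to a point of $\Sigma$ has degree
at least four. So it has intersection number one with $E$ and degree exactly four, and
$D$ vanishes on it. Hence $D\sim m(H-E)$ with $m>0$. The image of $D$ is a hypersurface
of degree $m$ with multiplicity $m$ along $\Sigma$. The points of multiplicity $m$ form a
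proper linear subspace, so $\Sigma$ lies in a hyperplane $\Lambda$. The strict transform
of any such hyperplane is negative on $R_1$, hence equal to $D$. So $\Sigma$ spans
$\Lambda$ and $D=\Bl_\Sigma\Lambda$.

Let $t\in\mathbb Q$ be such that $tH-E$ vanishes on $R_1$. Since $H-E$ is negative on
$R_1$ and $3H-E$ is ample, $1<t<3$. The class $tH-E$ is a pull-back under $\f_{R_1}$,
which maps $D$ to a curve, so $t^2=\deg\Sigma$ by \eqref{square}. Thus $t=2$ and
$\deg\Sigma=4$. By the Contraction Theorem, $2H-E$ is the pull-back of an ample line
bundle. The normalization of $\f_{R_1}(D)$ is $\PP^1$, because $D$ is rational, so the
restriction of $2H-E$ to $D$ has two independent sections. They give two quadrics of
$\Lambda$ containing $\Sigma$, which are irreducible because $\Sigma$ spans $\Lambda$.
Their complete intersection has degree four, so it is $\Sigma$.
\end{proof}

\begin{thebibliography}{99}

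\bibitem{ACO} M. Andreatta, E. Chierici and G. Occhetta, \emph{Generalized Mukai
conjecture for special Fano varieties}, Cent. Eur. J. Math. \textbf{2} (2004), 272--293.

\bibitem{AO} M. Andreatta and G. Occhetta, \emph{Special rays in the Mori cone of a
projective variety}, Nagoya Math. J. \textbf{168} (2002), 127--137.

\bibitem{BCDD} L. Bonavero, C. Casagrande, O. Debarre and S. Druel, \emph{Sur une
conjecture de Mukai}, Comment. Math. Helv. \textbf{78} (2003), 601--626.

\bibitem{CO} E. Chierici and G. Occhetta, \emph{The cone of curves of Fano varieties of
coindex four}, arXiv:math/0401429.

\bibitem{CO2} E. Chierici and G. Occhetta, \emph{Fano fivefolds of index two with
blow-up structure}, arXiv:math/0607034.

\bibitem{CO3} E. Chierici and G. Occhetta, \emph{Fano manifolds and blow-ups of
low-dimensional subvarieties}, arXiv:0709.3200.

\bibitem{CMS} K. Cho, Y. Miyaoka and N. I. Shepherd-Barron, \emph{Characterizations of
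projective space and applications to complex symplectic manifolds}, Adv. Stud. Pure
Math. \textbf{35} (2002), 1--88.

\bibitem{EF} J. Enwright, S. Filipazzi, Y. Gongyo, J. Moraga, R. Svaldi, C. Wang and
K. Watanabe, \emph{Characterization of products of projective spaces via nef
complexity}, arXiv:2512.13637.

\bibitem{Ko} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties},
Cambridge University Press, 1998.

\bibitem{NO} C. Novelli and G. Occhetta, \emph{Rational curves and bounds on the Picard
number of Fano manifolds}, arXiv:0905.4388.

\bibitem{Oc} G. Occhetta, \emph{A characterization of products of projective spaces},
Canad. Math. Bull. \textbf{49} (2006), 270--280.

\bibitem{OAI} OpenAI, \emph{The generalized Mukai conjecture}, preprint, September 2026,
github.com/openai/math.

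\bibitem{Ts} T. Tsukioka, \emph{A remark on Fano 4-folds having (3,1)-type extremal
contractions}, arXiv:0710.1719.

\bibitem{Wi} J. A. Wi\'sniewski, \emph{On contractions of extremal rays of Fano
manifolds}, J. Reine Angew. Math. \textbf{417} (1991), 141--157.

\end{thebibliography}

\end{document}
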